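\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tl}{\triangleleft}
\newcommand{\Gr}{\mathrm{Gr}_{n,m}}
\newcommand{\barM}{\overline{M}}

\title[Nichols Algebras and Triangular Braidings]{Nichols Algebras, Triangular Braidings, and the Quantum Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nichols algebras, quantum Grassmannians, Heckenberger--Kolb calculi}
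\subjclass[2020]{16T20, 16T05, 17B37}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Krutov, \'O Buachalla, and Strung that the holomorphic and anti-holomorphic Heckenberger--Kolb exterior algebras of the quantum Grassmannians are Nichols algebras. Each cotangent space is written as a tensor product of two standard Yetter--Drinfeld modules. The resulting braiding is triangular, and this forces the ordered monomials that span the exterior algebra to remain linearly independent in the Nichols algebra.
\end{abstract}

\maketitle

\section{Introduction}

The exterior algebra of a vector space can be defined by quadratic relations, or as the quotient of the tensor algebra by the kernels of all the antisymmetrisers. When the flip is replaced by a braiding, the second definition gives the Nichols algebra~\cite{Nichols,Wor}, and it need no longer agree with the first. For braidings of Hecke type with generic parameter the two do agree~\cite{AS}, but in general new relations can appear in higher degrees.

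This question arises in the geometry of the irreducible quantum flag manifolds. Heckenberger and Kolb showed that each such space carries canonical holomorphic and anti-holomorphic differential calculi, whose fibres are quadratic algebras~\cite{HK,HKdR} (see~\cite{Tanisaki} for a recent alternative construction). For the quantum Grassmannians, Krutov, \'O Buachalla, and Strung proved that these fibres are Nichols algebras~\cite{KOS}, even though the braiding is of Hecke type only for quantum projective space. Their proof has two stages. First, a Yetter--Drinfeld structure is extracted from the quantum principal bundle of~\cite{CMO}, by means of a general theory developed for the purpose. Second, relations of higher degree are excluded by combining Poincar\'e duality for Nichols algebras, quantum Howe duality, and the Frobenius property established in~\cite{KTS}.

In this paper we replace both stages by elementary arguments. The cotangent space is the tensor product of a dual vector comodule and a vector comodule. We let the quantum Levi subgroup act on one factor through its $R$-matrix, and on the other through the inverse $R$-matrix, so that the Yetter--Drinfeld condition is automatic. The quadratic relations show that the strictly decreasing monomials span the exterior algebra. The braiding is triangular, and an induction on degree shows that for any triangular braiding such monomials are linearly independent in the Nichols algebra. No representation theory is needed beyond degree two. Moreover, the Yetter--Drinfeld module we obtain is the same as that of~\cite{KOS}.

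The ingredients have earlier sources. The passage from comodules over a coquasitriangular Hopf algebra to Yetter--Drinfeld modules is standard. Braidings built from two Hecke $R$-matrices were used by Majid to define a coaddition on quantum matrices~\cite{Majid}, and the version for their differentials, which has the form of our braiding $-\sigma$, appears in the work of Vladimirov~\cite[\S4]{Vlad}. Triangular braidings were studied by Ufer~\cite{Ufer}, who extended to them Kharchenko's Poincar\'e--Birkhoff--Witt theorem~\cite{Kh}. Our Lemma~\ref{lem:indep} is a simple instance of their leading term method, and can also be read as the familiar skew-derivation argument. The contribution of the present paper is to show that these tools suffice for the theorem of~\cite{KOS}.

\subsection{Summary of Results}

In~\S\ref{sec:pre} we fix conventions for Yetter--Drinfeld modules, coquasitriangular structures, and Nichols algebras.

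In~\S\ref{sec:tri} we give a criterion for a quadratic algebra to be the Nichols algebra of a triangular braiding.

In~\S\ref{sec:Gr} we recall the quadratic presentation of the Heckenberger--Kolb calculi of the quantum Grassmannian $\cO_q(\Gr)$, with quantum Levi subgroup $\cO_q(L_S)$. We then verify the criterion, and so prove the following result, which is \cite[Theorem~1.1]{KOS}.

\begin{thm}\label{thm:intro}
Let $1\leq m<n$, and let $q\in\bC^\times$ not be a root of unity. The anti-holomorphic cotangent space $V^{(0,1)}$ of $\cO_q(\Gr)$, with its given coaction, can be made into a Yetter--Drinfeld module over $\cO_q(L_S)$ whose Nichols algebra is isomorphic to the maximal prolongation $V^{(0,\bullet)}$ as a graded $\cO_q(L_S)$-comodule algebra. The same is true of $V^{(1,0)}$ and $V^{(\bullet,0)}$.
\end{thm}

\section{Preliminaries}\label{sec:pre}

We work over $\bC$ and use Sweedler notation. In this section $H$ is a Hopf algebra with bijective antipode $S$. All the material is standard, see~\cite{HS,KS}.

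\subsection{Yetter--Drinfeld modules}

A \emph{Yetter--Drinfeld module} over $H$ is a right $H$-module and right $H$-comodule in which
\begin{equation}\label{eq:YD}
v_{(0)}\tl h_{(1)}\otimes v_{(1)}h_{(2)}=(v\tl h_{(2)})_{(0)}\otimes h_{(1)}(v\tl h_{(2)})_{(1)}.
\end{equation}
With the diagonal action and coaction on tensor products, these form a braided monoidal category, the braiding being
\[
\sigma_{U,W}(u\otimes w)=w_{(0)}\otimes u\tl w_{(1)},\qquad u\in U,\ w\in W.
\]
For $V=U\otimes W$, the hexagon identities give
\begin{equation}\label{eq:hex}
\sigma_{V,V}=(\id\otimes\sigma_{U,W}\otimes\id)(\sigma_{U,U}\otimes\sigma_{W,W})(\id\otimes\sigma_{W,U}\otimes\id).
\end{equation}

A left comodule is regarded as a right comodule through $v\mapsto v_{(0)}\otimes S(v_{(-1)})$. This equivalence reverses the order of tensor factors, and products in comodule algebras are reversed along with them. Together with the rule $h\triangleright v=v\tl S(h)$, it identifies left and right Yetter--Drinfeld modules and conjugates their braidings by the flip. Hence Theorem~\ref{thm:intro} may be read on either side. As in~\cite{KOS}, we work on the right.

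\subsection{Coquasitriangular structures}\label{sec:cqt}

A \emph{coquasitriangular structure} on $H$ is a bilinear form $\br$, with a convolution inverse $\bar\br$, such that
\begin{gather*}
\br(fg,h)=\br(f,h_{(1)})\br(g,h_{(2)}),\qquad \br(f,gh)=\br(f_{(1)},h)\br(f_{(2)},g),\\
\br(g_{(1)},h_{(1)})\,g_{(2)}h_{(2)}=h_{(1)}g_{(1)}\,\br(g_{(2)},h_{(2)}).
\end{gather*}
One has $\br(Sg,h)=\bar\br(g,h)$ and $\bar\br(g,Sh)=\br(g,h)$, and $(g,h)\mapsto\bar\br(h,g)$ is a second coquasitriangular structure~\cite[\S10.1]{KS}. Every right comodule $W$ gives two Yetter--Drinfeld modules $W^+$ and $W^-$, with respective actions
\[
w\tl h:=\br(w_{(1)},h)\,w_{(0)},\qquad\qquad w\tl h:=\bar\br(h,w_{(1)})\,w_{(0)}.
\]
Indeed, for $W^+$ the second axiom gives associativity of the action and the third gives~\eqref{eq:YD}, while $W^-$ is the same construction for the second structure.

\subsection{Nichols algebras}

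Let $c$ be a \emph{braiding} on a vector space $V$, that is, an automorphism of $V\otimes V$ satisfying the braid relation. Write $c_s$ for $c$ acting on the factors $s$ and $s+1$ of $V^{\otimes d}$. The \emph{braided symmetriser} $\fS_d$ is the sum, over all permutations of $d$ letters, of the operators $c_{s_1}\cdots c_{s_\ell}$ given by a reduced word for each permutation. Thus $\fS_0$ and $\fS_1$ are identity maps, and splitting the sum into cosets gives
\begin{equation}\label{eq:rec}
\fS_d=(\id\otimes\fS_{d-1})(\id+c_1+c_1c_2+\dots+c_1c_2\cdots c_{d-1}).
\end{equation}
The subspace $\bigoplus_d\ker\fS_d$ is an ideal of the tensor algebra $\cT(V)$, and the quotient is the \emph{Nichols algebra} $\fB(V,c)$. If $V$ is a comodule and $c$ is a comodule map, then $\fB(V,c)$ is a quotient of $\cT(V)$ as a graded comodule algebra.

\section{Nichols algebras from triangular braidings}\label{sec:tri}

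Let $V$ have an ordered basis $x_1,\dots,x_N$, and let $V_b$ be the span of $x_1,\dots,x_b$, with $V_0=0$. We call a braiding $c$ on $V$ \emph{triangular} if
\[
c(V\otimes V_b)\subseteq V_b\otimes V,\qquad\text{for all } b.
\]
This is a weak form of Ufer's left triangularity~\cite{Ufer}. A monomial $x_{a_1}\otimes\dots\otimes x_{a_d}$ is called \emph{decreasing} if $a_1>\dots>a_d$.

\begin{lemma}\label{lem:indep}
If $c$ is triangular, then the decreasing monomials are linearly independent in $\fB(V,c)$.
\end{lemma}

\begin{proof}
Let $w\in V^{\otimes d}$ be a non-zero linear combination of decreasing monomials. We show that $\fS_d(w)\neq0$ by induction on $d$, the cases $d\leq1$ being trivial. Let $x_b$ be the largest letter occurring in $w$. It occurs only in the first position, so
\[
w=x_b\otimes w'+w'',\qquad w'\in V_{b-1}^{\otimes(d-1)},\quad w''\in V_{b-1}^{\otimes d},
\]
where $w'$ is a non-zero linear combination of decreasing monomials. Put $Z:=V_{b-1}\otimes V^{\otimes(d-1)}$. By triangularity, $c_1\cdots c_s$ maps into $Z$ every tensor whose factor in position $s+1$ lies in $V_{b-1}$. Hence $c_1\cdots c_s(w)\in Z$ for $1\leq s<d$. Since $Z$ contains $w''$ and is stable under $\id\otimes\fS_{d-1}$, it follows from~\eqref{eq:rec} that
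\[
\fS_d(w)\in x_b\otimes\fS_{d-1}(w')+Z.
\]
By induction $\fS_{d-1}(w')\neq0$, and so $\fS_d(w)\neq0$.
\end{proof}

\begin{cor}\label{cor:crit}
Let $c$ be a braiding on $V$, and $K$ a subspace of $V\otimes V$, such that
\begin{enumerate}
\item[(i)] $c$ is triangular,
\item[(ii)] $c$ acts on $K$ as $-\id$,
\item[(iii)] $x_a\otimes x_b\in K+\sum_{a'>a}x_{a'}\otimes V$ whenever $a\leq b$.
\end{enumerate}
Then $\cT(V)/\langle K\rangle=\fB(V,c)$, and the decreasing monomials form a basis.
\end{cor}

\begin{proof}
Since $\fS_2=\id+c$, condition (ii) gives a canonical surjection $\cT(V)/\langle K\rangle\to\fB(V,c)$. By (iii), a monomial which is not decreasing is, modulo $\langle K\rangle$, a linear combination of lexicographically larger monomials of the same degree. There are finitely many monomials of each degree, so the decreasing ones span $\cT(V)/\langle K\rangle$. Their images in $\fB(V,c)$ are linearly independent by Lemma~\ref{lem:indep}.
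\end{proof}

\section{The calculi of the quantum Grassmannians}\label{sec:Gr}

In this section we apply Corollary~\ref{cor:crit} to both Heckenberger--Kolb calculi at once. Let $m$, $n$, and $q$ be as in Theorem~\ref{thm:intro}. Put $\nu:=q-q^{-1}$, fix a root $z:=q^{-1/n}$, and let $\theta(s)$ be $1$ for $s>0$ and $0$ otherwise.

\subsection{Preliminaries on the quantum Levi subgroup}

Divide $\{1,\dots,n\}$ into the \emph{blocks} $M:=\{1,\dots,m\}$ and $\barM:=\{m+1,\dots,n\}$. Let $H:=\cO_q(L_S)$ be the quotient of $\cO_q(SU_n)$ dual to the Levi subalgebra $U_q(\mathfrak l_S)$, where $\mathfrak l_S=\mathfrak{gl}_m\oplus\mathfrak{sl}_{n-m}$. It is generated by the images $t^i_j$ of the usual matrix generators $u^i_j$. These vanish unless $i$ and $j$ lie in the same block, and we write $t^i_j$ only for such pairs. Generators from different blocks commute.

The universal $R$-matrix of $U_q(\mathfrak l_S)$ gives $H$ its standard coquasitriangular structure (see \cite[Chapter~32]{Lusztig} and \cite[\S8.4, \S10.1]{KS}). On the generators it is given by the same formulae as for $\cO_q(SU_n)$:
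\begin{equation}\label{eq:r}
\begin{aligned}
\br(t^i_j,t^k_l)&=z\big(q^{\delta_{ik}}\delta_{ij}\delta_{kl}+\nu\,\theta(i-k)\,\delta_{il}\delta_{jk}\big),\\
\bar\br(t^i_j,t^k_l)&=z^{-1}\big(q^{-\delta_{ik}}\delta_{ij}\delta_{kl}-\nu\,\theta(i-k)\,\delta_{il}\delta_{jk}\big).
\end{aligned}
\end{equation}

Let $(I,J)$ be either $(M,\barM)$ or $(\barM,M)$. Let $U$ be the dual vector comodule of the block $I$, and $W$ the vector comodule of the block $J$. They have bases $(f_i)_{i\in I}$ and $(e_j)_{j\in J}$, and coactions
\begin{equation}\label{eq:coact}
f_i\mapsto\sum_{a\in I}f_a\otimes S(t^i_a),\qquad\qquad e_j\mapsto\sum_{b\in J}e_b\otimes t^b_j.
\end{equation}
Recall that $W\otimes W=S^2_qW\oplus\Lambda^2_qW$, where the summands are simple comodules of dimensions $\binom{|J|+1}{2}$ and $\binom{|J|}{2}$ (the second is zero if $|J|=1$), and similarly for $U$.

Set $V:=U\otimes W$, with basis $x_{ij}:=f_i\otimes e_j$, ordered lexicographically. We identify $V\otimes V$ with $(U\otimes U)\otimes(W\otimes W)$ by flipping the middle factors. This is a comodule map, since the two blocks commute. The \emph{quantum exterior algebra} of $V$, in the sense of~\cite{BZ}, is $\Lambda_q(V):=\cT(V)/\langle S^2_qV\rangle$, where
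\[
S^2_qV:=(S^2_qU\otimes S^2_qW)\oplus(\Lambda^2_qU\otimes\Lambda^2_qW).
\]

\subsection{The Heckenberger--Kolb calculi}

The \emph{quantum Grassmannian} is the algebra of coinvariants $B:=\cO_q(\Gr)=\cO_q(SU_n)^{\mathrm{co}(H)}$. Up to isomorphism it has two finite-dimensional irreducible covariant first-order differential calculi~\cite[Theorem~7.2]{HK}. Denote their maximal prolongations by $\Omega^{(0,\bullet)}$ and $\Omega^{(\bullet,0)}$. Under Takeuchi's equivalence these correspond to the graded $H$-comodule algebras
\[
V^{(0,\bullet)}:=\Omega^{(0,\bullet)}/B^+\Omega^{(0,\bullet)},\qquad V^{(\bullet,0)}:=\Omega^{(\bullet,0)}/B^+\Omega^{(\bullet,0)},
\]
where $B^+$ is the kernel of the counit on $B$. Their parts of degree one are $V^{(0,1)}$ and $V^{(1,0)}$. All we need to know about them is their presentation by generators and relations, which is also the starting point in~\cite{KOS}.

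\begin{thm}[{\cite[\S6]{HK}, \cite[Propositions~3.6 and~3.7]{HKdR}}]\label{thm:HK}
As a graded $H$-comodule algebra, $\Lambda_q(V)$ is isomorphic to $V^{(0,\bullet)}$ if $(I,J)=(M,\barM)$, and to $V^{(\bullet,0)}$ if $(I,J)=(\barM,M)$.
\end{thm}

A maximal prolongation is quadratic by construction, so this is a statement about degrees one and two. We do not use the dimensions of the higher forms.

\subsection{The Yetter--Drinfeld braiding on $V\otimes V$}

In the notation of~\S\ref{sec:cqt}, we make the comodule $V$ into a Yetter--Drinfeld module by setting
\[
V:=U^-\otimes W^+,
\]
and we denote its braiding by $\sigma$. For $p\in\bC^\times$, and any space with an ordered basis $(y_j)$, consider the usual Hecke operator
\[
R_p(y_j\otimes y_l):=p^{\delta_{jl}}\,y_l\otimes y_j+(p-p^{-1})\,\theta(l-j)\,y_j\otimes y_l.
\]

\begin{lemma}\label{lem:braid}
On $(U\otimes U)\otimes(W\otimes W)$ we have $\sigma=R_{q^{-1}}\otimes R_q$. Explicitly,
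\begin{equation}\label{eq:sigma}
\begin{aligned}
\sigma(x_{ij}\otimes x_{kl})={}&q^{\delta_{jl}-\delta_{ik}}\,x_{kl}\otimes x_{ij}+q^{-\delta_{ik}}\nu\,\theta(l-j)\,x_{kj}\otimes x_{il}\\
&-q^{\delta_{jl}}\nu\,\theta(k-i)\,x_{il}\otimes x_{kj}-\nu^2\theta(k-i)\theta(l-j)\,x_{ij}\otimes x_{kl}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The actions on $U^-$ and $W^+$ are $f_i\tl h=\sum_a\br(h,t^i_a)f_a$ and $e_j\tl h=\sum_b\br(t^b_j,h)e_b$. Hence, by~\eqref{eq:r},
\begin{align*}
\sigma_{U,U}(f_i\otimes f_k)&=\sum_{a,c}\bar\br(t^k_c,t^i_a)\,f_c\otimes f_a=z^{-1}R_{q^{-1}}(f_i\otimes f_k),\\
\sigma_{W,W}(e_j\otimes e_l)&=\sum_{b,d}\br(t^b_j,t^d_l)\,e_d\otimes e_b=zR_q(e_j\otimes e_l).
\end{align*}
Also by~\eqref{eq:r}, a generator $t^a_b$ of either block acts on the comodule of the other block as $z\delta_{ab}$, and so $S(t^a_b)$ acts there as $z^{-1}\delta_{ab}$. Thus $\sigma_{U,W}$ is $z$ times the flip, and $\sigma_{W,U}$ is $z^{-1}$ times the flip. The claim now follows from~\eqref{eq:hex}.
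\end{proof}

\subsection{The relations in degree two}

\begin{lemma}\label{lem:rel}
The braiding $\sigma$ acts as the identity on $S^2_qV$. Moreover, for $i<k$ in $I$ and $j<l$ in $J$, the following relations hold in $\Lambda_q(V)$:
\begin{equation}\label{eq:rel}
\begin{gathered}
x_{ij}^2=0,\qquad x_{ij}x_{il}=-q^{-1}x_{il}x_{ij},\qquad x_{ij}x_{kj}=-q\,x_{kj}x_{ij},\\
x_{il}x_{kj}=-x_{kj}x_{il},\qquad x_{ij}x_{kl}=-x_{kl}x_{ij}-\nu\,x_{kj}x_{il}.
\end{gathered}
\end{equation}
Here each inequality is imposed only on the relations in which both of its indices occur.
\end{lemma}

\begin{proof}
For $j<l$, the operator $R_p$ has the eigenvectors
\begin{align*}
&y_j\otimes y_j\ \text{ (any $j$)},\qquad p\,y_j\otimes y_l+y_l\otimes y_j,&&\text{with eigenvalue } p,\\
&y_j\otimes y_l-p\,y_l\otimes y_j,&&\text{with eigenvalue } {-p^{-1}}.
\end{align*}
The operators $R_{q^{-1}}$ on $U\otimes U$ and $R_q$ on $W\otimes W$ are comodule maps, being multiples of $\sigma_{U,U}$ and $\sigma_{W,W}$. Comparing dimensions, we see that in both cases the first row spans $S^2_q$ and the second spans $\Lambda^2_q$. So $\sigma$ acts on the two summands of $S^2_qV$ as $q^{-1}q=1$ and $(-q)(-q^{-1})=1$.

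Taking tensor products of these eigenvectors gives the first three relations, together with
\begin{align*}
x_{ij}x_{kl}+q^{-1}x_{il}x_{kj}+q\,x_{kj}x_{il}+x_{kl}x_{ij}&=0,\\
x_{ij}x_{kl}-q\,x_{il}x_{kj}-q^{-1}x_{kj}x_{il}+x_{kl}x_{ij}&=0.
\end{align*}
Subtracting, and dividing by $q+q^{-1}\neq0$, gives the fourth relation. Substituting it back gives the fifth.
\end{proof}

\subsection{A Nichols algebra presentation of $V^{(0,\bullet)}$ and $V^{(\bullet,0)}$}

We can now prove Theorem~\ref{thm:intro}. Part (a) below is the form in which it is established in~\cite[Theorem~4.11]{KOS}, and part (b) absorbs the sign into the Yetter--Drinfeld structure.

\begin{thm}\label{thm:main}
{\rm(a)} There are isomorphisms of graded $H$-comodule algebras
\[
\fB(V^{(0,1)},-\sigma)\simeq V^{(0,\bullet)},\qquad\qquad\fB(V^{(1,0)},-\sigma)\simeq V^{(\bullet,0)}.
\]
In each case the decreasing monomials in the $x_{ij}$ form a basis.

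{\rm(b)} The map $-\sigma$ is itself the braiding of a Yetter--Drinfeld structure on the $H$-comodule $V$.
\end{thm}

\begin{proof}
(a) We apply Corollary~\ref{cor:crit} with $c=-\sigma$ and $K=S^2_qV$. In each non-zero term on the right of~\eqref{eq:sigma} the first tensor factor is at most $x_{kl}$, which gives (i). Condition (ii) is the first claim of Lemma~\ref{lem:rel}. Every product $xy$ of basis elements with $x\leq y$ is the left-hand side of a relation in~\eqref{eq:rel}, and each term on the right-hand side begins with a letter larger than $x$, which gives (iii). Thus $\Lambda_q(V)$ and $\fB(V,-\sigma)$ are the same quotient of the comodule algebra $\cT(V)$, and (a) follows from Theorem~\ref{thm:HK}.

(b) Choose $\zeta\in\bC$ with $\zeta^n=(-1)^{n-m}$. The diagonal matrix with entries $\zeta$ on $M$ and $-\zeta$ on $\barM$ lies in the maximal torus of $SU_n$, so evaluation at it is a character $\chi$ of $H$. Since the matrix is scalar on each block, $\chi(h_{(1)})h_{(2)}=h_{(1)}\chi(h_{(2)})$ holds for the generators, and hence for all $h\in H$. This is condition~\eqref{eq:YD} for the one-dimensional module $\bC_\chi$ with trivial coaction. The Yetter--Drinfeld module $V\otimes\bC_\chi$ has underlying comodule $V$. By~\eqref{eq:coact} we have $w_{(0)}\chi(w_{(1)})=-w$ for all $w\in V$, so its braiding is
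\[
v\otimes w\mapsto w_{(0)}\otimes(v\tl w_{(1)})\,\chi(w_{(2)})=-\sigma(v\otimes w).\qedhere
\]
\end{proof}

\begin{remark}
By~\eqref{eq:r}, the action on $U^-\otimes W^+$ is
\[
x_{ij}\tl t^p_s=q^{-2/n}\big(q^{\delta_{pi}+\delta_{pj}}\delta_{ps}\,x_{ij}+\nu\,\theta(p-s)\delta_{si}\,x_{pj}+\nu\,\theta(s-p)\delta_{pj}\,x_{is}\big).
\]
On identifying $x_{ij}$ with the element denoted $[u^i_j]$ in~\cite[\S4]{KOS}, this action and the coaction given by~\eqref{eq:coact} become those obtained there from the quantum principal bundle, and \eqref{eq:sigma} becomes the formula of~\cite[Lemma~4.8]{KOS}. Thus Theorem~\ref{thm:main}(a) concerns the same Yetter--Drinfeld modules as~\cite{KOS}. This comparison plays no part in the proof.
\end{remark}

\end{document}
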